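\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Strong separation for smooth systems]{Strong separation for smooth iterated function systems with a common attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the attractor of an iterated function system of $C^1$ diffeomorphisms on $\R^d$, not necessarily conformal, which satisfies the strong open set condition but not the strong separation condition. We show that no strongly separated system of similitudes generates $E$. This extends theorems of Feng, Ruan and Xiong and of Ma, in which both systems consist of similitudes. On the line we allow both systems to be nonlinear. If they are of class $C^{1+\alpha}$ and the overlaps have dimension zero, then strong separation passes from one to the other when $\alpha>\hdim E$, and it need not do so when $\alpha=\hdim E$. With overlaps of positive dimension it need not do so even for $C^\infty$ systems.
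\end{abstract}
\maketitle

\section{Introduction}\label{S1}

This paper is about the extent to which the separation properties of an iterated function system are determined by its attractor.

An \emph{iterated function system} (IFS) on $\R^d$ is a family $\Phi=\{\phi_i\}_{i=1}^m$, $m\ge2$, of contractions of a closed subset of $\R^d$ into itself. It \emph{generates} a unique non-empty compact set $E=\bigcup_i\phi_i(E)$, its \emph{attractor} \cite{Hut}. We call $\Phi$ a \emph{$C^1$ IFS} if each $\phi_i$ is the restriction of a $C^1$ diffeomorphism between open subsets of $\R^d$. The \emph{overlap set} of $\Phi$ is
\[ Z_\Phi=\bigcup_{i\ne j}\phi_i(E)\cap\phi_j(E). \]
The \emph{strong separation condition} (SSC) means that $Z_\Phi=\emptyset$. We say that $\Phi$ is \emph{non-overlapping} if $Z_\Phi$ has empty interior relative to $E$.

The \emph{open set condition} (OSC) asks for a non-empty open set $U$ whose images $\phi_i(U)$ are disjoint subsets of $U$, and the \emph{strong} OSC asks in addition that $U\cap E\neq\emptyset$. A $C^1$ IFS with the strong OSC is non-overlapping, because $\bigcup_i\phi_i(U\cap E)$ is dense in $E$ and misses $Z_\Phi$. For self-similar and self-conformal systems the OSC and the strong OSC are equivalent \cite{Schief,PRSS}. We study the following question.

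\begin{ques}\label{q}
Let $\Phi$ and $\Psi$ have the same attractor. If $\Psi$ satisfies the SSC and $\Phi$ is non-overlapping, must $\Phi$ satisfy the SSC?
\end{ques}

For similitudes this is a folklore question. Feng, Ruan and Xiong \cite{FRX} proved that the answer is yes if the maps of $\Phi$ have a common contraction ratio, and Ma \cite{Ma} recently proved it for arbitrary similitudes. The result would be immediate if self-embeddings of a strongly separated self-similar set always had open image, as asked in \cite{EKM}, but Xiao \cite{Xiao} showed that they do not. Our main result removes the assumption that $\Phi$ consists of similitudes.

\begin{thm}\label{t:main}
Let $E$ be the attractor of a $C^1$ IFS $\Phi$ on $\R^d$. Suppose that $\Phi$ is non-overlapping and does not satisfy the SSC. Then no IFS of similitudes satisfying the SSC generates $E$.
\end{thm}

No conformality is assumed, so self-affine and nonlinear non-conformal systems are included. The proof does not even use that the $\phi_i$ contract. Hence $E$ is not the image of a strongly separated self-similar set under a $C^1$ diffeomorphism, although it may be a bi-Lipschitz image of one \cite{RRX}. The theorem is false for bi-Lipschitz $\Phi$; see Section~\ref{S7}.

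We next allow $\Psi$ to be nonlinear too, and work on the line. We normalize the convex hull of $E$ to be $[0,1]$. For $0<\alpha\le1$, a \emph{$C^{1+\alpha}$ IFS} consists of contractions of $[0,1]$ with non-vanishing $\alpha$-H\"older derivatives. The H\"older seminorm is denoted by $[\,\cdot\,]_\alpha$.

\begin{thm}\label{t:line}
Let $\Phi$ and $\Psi=\{\psi_j\}_{j=1}^M$ be $C^{1+\alpha}$ IFSs on the line with the same attractor $E$, where $\alpha>\hdim E$. Suppose that $\Psi$ satisfies the SSC. Then $\Phi$ satisfies the SSC in each of the following cases:
\begin{itemize}
\item[(i)] $\hdim Z_\Phi=0$;
\item[(ii)] $\Phi$ is non-overlapping and $\sum_{j=1}^M\big(\|\psi_j'\|_\infty^\alpha+[\log|\psi_j'|]_\alpha\big)<1$.
\end{itemize}
\end{thm}

Case (i) covers every $\Phi$ that satisfies the OSC with an interval. The inequality in (ii), with $\alpha=1$, holds for all small $C^2$ perturbations of a strongly separated IFS of similitudes. The next theorem shows that the threshold $\alpha>\hdim E$ is exact, and that some restriction such as (i) or (ii) is needed however smooth the maps are.

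\begin{thm}\label{t:ex}
\begin{itemize}
\item[(i)] For every $0<s<1$ there are $C^{1+s}$ IFSs $\Phi$ and $\Psi$ on the line, with a common attractor of dimension $s$, such that $\Psi$ satisfies the SSC, $\Phi$ satisfies the OSC with an interval, and $Z_\Phi$ is a single point.
\item[(ii)] The IFS $\{(x+b)/10:\ b=0,1,4,7,13,16\}$ satisfies the OSC but not the SSC, and its attractor is generated by a $C^\infty$ IFS satisfying the SSC.
\end{itemize}
\end{thm}

In particular, Question~\ref{q} has a negative answer for conformal systems, and the similitudes in Theorem~\ref{t:main} cannot be replaced by smooth conformal maps.

Let us outline the proof of Theorem~\ref{t:main}. Suppose that a strongly separated IFS $\Psi$ of similitudes generates $E$. Following Ma, we count $\delta$-chain components and use the fact that an intersection of two pieces lowers the count. Ma's argument needs the maps to act on the count by rescaling $\delta$, and this fails for non-conformal maps. We first show that the maps of $\Phi$ are locally affine on $E$, and that $E$ is locally a product on whose factors they act by similitudes. The factors may be permuted, and they are only graph-directed sets, so Ma's theorem does not apply to them. Instead we study the Mellin transforms of their counting functions. A choice of a real pole in each factor gives an additive set function on $E$, and comparison with $\Psi$ forces the chosen poles to add up to $\hdim E$. Thus each factor has only one real pole. A thin non-empty overlap would produce a second one. In Theorem~\ref{t:line} the poles are controlled by a transfer operator.

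Section~\ref{S2} contains preliminaries, and Section~\ref{S3} establishes the product structure. Theorems~\ref{t:main}, \ref{t:line} and~\ref{t:ex} are proved in Sections~\ref{S4}, \ref{S5} and~\ref{S6}. Section~\ref{S7} contains final remarks.

\section{Chain components and self-embeddings}\label{S2}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Chain components}
A \emph{$\delta$-chain} is a finite sequence whose consecutive points are at distance at most $\delta$. Joining points by $\delta$-chains divides a non-empty compact set $X\subset\R^d$ into \emph{$\delta$-components}. As in \cite{RRY,Ma}, let $N(X,\delta)$ be their number. For large $\re z$ put
\[ \eta_X(z)=\int_0^1N(X,\delta)\,\delta^{z-1}\,d\delta. \]
If $X\cap Y=\emptyset$ and $f$ is a similitude of ratio $r$, then modulo entire functions
\begin{equation}\label{e:add}
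\eta_{X\cup Y}\equiv\eta_X+\eta_Y,\qquad \eta_{f(X)}(z)\equiv r^z\eta_X(z).
\end{equation}
We use Landau's theorem \cite[Chapter II, \S5]{Widder}: if $D\ge0$ and $\int_0^1D(\delta)\delta^{z-1}d\delta$ has finite abscissa of convergence $\sigma$, then the integral has no holomorphic extension to a neighborhood of $\sigma$. We call $\sigma$ the \emph{abscissa} of $D$. If $1\le D(\delta)\lesssim\delta^{-d}$, then $0\le\sigma\le d$.

The \emph{defect} of a finite union $X=\bigcup_lA_l$ of non-empty compact sets is
\[ D(\delta)=\sum_lN(A_l,\delta)-N(X,\delta). \]
The lower bound in the next lemma is the starting point of \cite{Ma}.

\begin{lem}\label{l:defect}
If the $A_l$ are not pairwise disjoint, then $1\le D(\delta)\le\sum_l\#S_l(\delta)$. Here $S_l(\delta)\subset A_l$ is a set of points at mutual distances greater than $\delta$, each lying within $\delta$ of some $A_{l'}$ with $l'\ne l$.
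\end{lem}

\begin{proof}
Inclusion maps the components of the $A_l$ onto those of $X$, and it is not injective. A component of $A_l$ at distance greater than $\delta$ from all other $A_{l'}$ is a component of $X$. Form $S_l(\delta)$ by taking a suitable point from each remaining component of $A_l$.
\end{proof}

\subsection{Self-embeddings}
Let $\Psi=\{\psi_j\}_{j=1}^M$ satisfy the SSC and have attractor $E$. We treat two cases together:
\begin{itemize}
\item[(A)] $\Psi$ consists of similitudes of $\R^d$;
\item[(B)] $\Psi$ is a $C^{1+\alpha}$ IFS on the line.
\end{itemize}
A \emph{self-embedding} is a map $\phi$ with $\phi(E)\subset E$ which is a $C^1$ diffeomorphism near $E$ in case (A), and a $C^{1+\alpha}$ diffeomorphism of $[0,1]$ onto its image in case (B).

For a word $u=u_1\cdots u_n$ let $\psi_u=\psi_{u_1}\circ\cdots\circ\psi_{u_n}$ and $r_u=\|\psi_u'\|_\infty$, and call $E_u=\psi_u(E)$ a \emph{cylinder}. Let $s=\hdim E$ and $\mu=\mathcal H^s|_E$. By bounded distortion (see \cite{Fal}), $\|\psi_u'(x)\|\asymp r_u$ for all $x$, and
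\[ \diam E_u\asymp r_u,\qquad \dist(E_u,E\setminus E_u)\gtrsim r_u,\qquad \mu(E_u)\asymp r_u^s. \]
Thus $\sum_{|u|=n}r_u^s\asymp1$ and $\mu$ is Ahlfors regular. Also, $E$ is \emph{uniformly disconnected}: every $\delta$-chain in $E$ has diameter $\lesssim\delta$. If $Y\subset E$ has more than one point, the smallest cylinder $E_v\supset Y$ satisfies $r_v\asymp\diam Y$.

In case (A) we translate so that the affine hull $V$ of $E$ is a linear subspace. Every cylinder affinely spans $V$. An \emph{affine self-embedding} is an invertible affine map of $V$ taking $E$ into $E$.

The next two lemmas have several precursors. Discreteness of self-embedding similitudes is proved in \cite{EKM}. Blowing up $C^1$ embeddings to affine ones is used in \cite{FHR}, and diffeomorphisms of certain Cantor sets are shown to be locally affine in \cite{FN}. The construction of long chains from maps near the identity is in the spirit of \cite{FHOR}.

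\begin{lem}\label{l:disc}
Let $f_n$ and $f$ be $C^1$ embeddings of $V$ in case {\rm(A)}, or of $[0,1]$ in case {\rm(B)}, that map $E$ into $E$. If $f_n\to f$ locally in $C^1$, then for $\mu$-a.e.\ $x$ we have $f_n(x)=f(x)$ for all large $n$.
\end{lem}

\begin{proof}
For a.e.\ $x$, the point $y=f(x)$ is a $\mu$-density point of $f(E)$. By Ahlfors regularity, $\dist(w,f(E))=o(|w-y|)$ as $w\to y$ in $E$. Suppose that $v_n=f_n(x)-f(x)\neq0$ along a subsequence, and put $\delta_n=|v_n|$.

We claim that $\dist(y+kv_n,E)=o(\delta_n)$ for each integer $k\ge0$. If this holds for $k$, there are $x_n\in E$ with $f(x_n)=y+kv_n+o(\delta_n)$. Then $|x_n-x|=O(\delta_n)$, so $f_n(x_n)=f(x_n)+v_n+o(\delta_n)$, which gives the claim for $k+1$. Hence for every $k$ and large $n$, the set $E$ contains a $2\delta_n$-chain of diameter at least $(k-1)\delta_n$. This is impossible.
\end{proof}

For a self-embedding $\phi$ and $\kappa\ge1$ let
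\[ \mathcal Z_\kappa(\phi)=\{\psi_v^{-1}\phi\psi_u:\ \phi(E_u)\subset E_v,\ \kappa^{-1}\le r_u/r_v\le\kappa\}. \]

\begin{lem}\label{l:zoom}
The maps in $\mathcal Z_\kappa(\phi)$ have only finitely many restrictions to $E$. In case {\rm(A)}, $\phi\psi_u$ agrees on $E$ with an affine self-embedding whenever $|u|$ is large enough.
\end{lem}

\begin{proof}
\emph{Case} (A). The set $\mathcal F_\kappa$ of affine self-embeddings whose linear part $A$ satisfies $\|A^{\pm1}\|\le\kappa$ is compact. A set of full measure contains an affine basis of $V$. So by Lemma~\ref{l:disc}, every convergent sequence in $\mathcal F_\kappa$ is eventually constant, and $\mathcal F_\kappa$ is finite. It therefore suffices to prove the second assertion.

Let $E_{v(u)}$ be the smallest cylinder containing $\phi(E_u)$, and put $g_u=\psi_{v(u)}^{-1}\phi\psi_u$. We have $r_{v(u)}\asymp r_u$. Since $\phi$ is $C^1$, every sequence $g_u|_E$ with $|u|\to\infty$ has a subsequence converging uniformly to a member of a fixed $\mathcal F_{\kappa'}$. So there are $f_u\in\mathcal F_{\kappa'}$ with $\sup_E|g_u-f_u|\to0$ as $|u|\to\infty$.

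For a letter $j$ we have $v(uj)=v(u)w$ with $|w|$ bounded, and $g_u\psi_j=\psi_wg_{uj}$. The maps $f_u\psi_j$ and $\psi_wf_{uj}$ range over a finite set and their distance tends to $0$. Hence they are equal once $|u|\ge n_0$, for some $n_0$. For such $u$, induction gives $\psi_{v(u)}f_u\psi_{u'}=\psi_{v(uu')}f_{uu'}$ for all words $u'$. Thus $\phi\psi_u$ and $\psi_{v(u)}f_u$ both map $E_{u'}$ into $E_{v(uu')}$. Letting $|u'|\to\infty$, we see that they agree on $E$.

\emph{Case} (B). By bounded distortion, each $\mathcal Z_\kappa(\phi)$ is relatively compact in $C^1[0,1]$, and its limit points have non-vanishing derivative. If the assertion fails, there are $g_n,\tilde g_n\in\mathcal Z_\kappa(\phi)$ and $x_n\in E$ with $\|g_n-\tilde g_n\|_{C^1}\to0$ and $d_n=|g_n(x_n)-\tilde g_n(x_n)|>0$.

Fix $0<\epsilon<1$. For large $n$ choose $E_u\ni x_n$ with $r_u\asymp d_n/\epsilon$. Then $d_n/2\le|g_n-\tilde g_n|\le2d_n$ on $E_u$. The smallest cylinder $E_v$ containing $g_n(E_u)\cup\tilde g_n(E_u)$ has $r_v\asymp r_u$. Therefore $h_\epsilon=\psi_v^{-1}g_n\psi_u$ and $\tilde h_\epsilon=\psi_v^{-1}\tilde g_n\psi_u$ belong to $\mathcal Z_{\kappa'}(\phi)$, with $\kappa'$ independent of $\epsilon$, and
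\[ 0<|h_\epsilon-\tilde h_\epsilon|\lesssim\epsilon\quad\text{everywhere on }E. \]
Along a sequence $\epsilon\to0$ both maps converge in $C^1$, and the two limits agree on $E$. By Lemma~\ref{l:disc} there is a point of $E$ at which $h_\epsilon$ and $\tilde h_\epsilon$ eventually agree, a contradiction.
\end{proof}

\begin{lem}\label{l:pict}
Let $\phi,\tilde\phi$ be self-embeddings. As $v$ ranges over all words, there are only finitely many sets $\psi_v^{-1}(\phi(E)\cap E_v)$. If $\mu(\phi(E)\cap\tilde\phi(E))>0$, then $\phi(E)\cap\tilde\phi(E)$ contains a cylinder. In particular, $\phi(E)$ contains a cylinder.
\end{lem}

\begin{proof}
Partition $E$ into cylinders $E_u$ with $r_u\asymp\epsilon r_v$. If $\epsilon=\epsilon(\phi)$ is small, each $\phi(E_u)$ is contained in $E_v$ or disjoint from it. So $\psi_v^{-1}(\phi(E)\cap E_v)$ is a union of sets $g(E)$ with $g$ in a fixed $\mathcal Z_\kappa(\phi)$. This proves the first assertion.

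Let $E_v$ shrink to a density point of $Y=\phi(E)\cap\tilde\phi(E)$. The relatively open sets $\psi_v^{-1}(E_v\setminus Y)$ are finite in number and their measures tend to $0$. So one of them is empty.
\end{proof}

\section{The product structure of a self-similar set}\label{S3}

In this section and the next we are in case (A). Write $\psi_j(x)=r_jO_jx+a_j$ on $V$, let $O_u$ be the orthogonal part of $\psi_u$, and let $H$ be the closure of the semigroup generated by the $O_j$. It is a compact group. Let $G$ be the group generated by $H$ and the linear parts of all affine self-embeddings. By Lemma~\ref{l:pict}, each affine self-embedding maps some clopen subset of $E$ onto a cylinder. Our aim is Proposition~\ref{p:conf}. In the plane, related restrictions on affine self-embeddings were obtained by Algom \cite{Algom} with entropy methods.

\subsection{The factors}
Say that a linear map $L$ of $V$ \emph{acts on} a subset $Y$ of $E$ if $y+L(x-y)\in E$ for all $x,y\in Y$ with $|x-y|$ smaller than some positive constant. Let $\PP$ be the set of linear projections that act on $E$.

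\begin{lem}\label{l:proj}
The set $\PP$ is a finite Boolean algebra of commuting projections, and it is invariant under conjugation by $G$. It contains every projection that acts on a non-empty open subset of $E$.
\end{lem}

\begin{proof}
The class of maps acting on $E$ is closed under products and under $L\mapsto I-L$. It contains no $L\ne0$ with $L^2=0$. Indeed, for such $L$ choose $x,y\in E$ very close with $L(x-y)\ne0$. The points $y_n=y+nL(x-y)$ satisfy $y_{n+1}=y_n+L(x-y_n)$. So they lie in $E$ until they leave a ball of fixed radius about $x$, contrary to uniform disconnectedness.

For $p,q\in\PP$, the maps $pq(I-p)$ and $(I-p)qp$ have square zero, so they vanish and $pq=qp$. A commuting family of projections is finite.

If a projection $p$ acts on $E_u$, then $O_u^{-1}pO_u\in\PP$, since $E_u$ is clopen. In particular, conjugation by each $O_j$ permutes the finite set $\PP$, and then so does conjugation by each element of $H$. The last assertion follows. Finally, let an affine self-embedding with linear part $A$ map the clopen set $Y$ onto a cylinder. For $p\in\PP$, the projection $A^{-1}pA$ acts on $Y$, so it belongs to $\PP$.
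\end{proof}

Let $p_1,\dots,p_k$ be the atoms of $\PP$ and $V_i=p_iV$. Then $V=V_1\oplus\dots\oplus V_k$, and $G$ permutes the $V_i$.

\subsection{Tangent sets}
We give the closed subsets of $V$ the compact topology of Kuratowski convergence. For compact $Y$, let $\T(Y)$ be the set of all limits of sequences $\lambda_n(Y-y_n)$ with $y_n\in Y$ and $\lambda_n\to\infty$. Put $\T=\T(E)$. This family is compact, and it is invariant under $T\mapsto\lambda(T-y)$ for $\lambda>0$ and $y\in T$. Its members contain $0$ and are uniformly disconnected with a common constant. By following a cylinder that contains $y_n$ and has size comparable to $1/\lambda_n$, we obtain:
\begin{itemize}
\item[($*$)] every neighborhood of $0$ in $T\in\T$ contains a relatively open subset of $T$ of the form $\lambda OE+b$, with $\lambda>0$ and $O\in H$.
\end{itemize}

Since $O_j\T=\T(E_j)\subset\T$, the group $H$ preserves $\T$. Hence $\T(Y)=\T$ for every non-empty clopen $Y\subset E$, and therefore $G$ preserves $\T$.

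Each $T\in\T$ is closed under $(x,y)\mapsto y+p_i(x-y)$. So $T=\sum_ip_iT$ and $p_iT=T\cap V_i$, and $T\mapsto p_iT$ is continuous. The family $\T_i=\{p_iT:T\in\T\}$ is thus compact. It is again invariant under rescaling and recentering, and its members are uniformly disconnected with a common constant. By ($*$), every neighborhood of $0$ in a member of $\T_i$ spans $V_i$.

\begin{lem}\label{l:nonprod}
Fix a norm on $V_i$ and a projection $q\ne0,I$ of $V_i$. There is $c>0$ such that every $T\in\T_i$ contains points $x,y$ with $|x|,|y|<1$ and $\dist(y+q(x-y),T)>c$.
\end{lem}

\begin{proof}
For a single $T$ such a constant exists. Otherwise ($*$) would give $O^{-1}qp_iO\in\PP$ for some $O\in H$, hence $qp_i\in\PP$, although $p_i$ is an atom. For fixed $c$ the property is open in $T$, and $\T_i$ is compact.
\end{proof}

Call a linear map \emph{elliptic} if it is diagonalizable over $\C$ with all eigenvalues of modulus one.

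\begin{lem}\label{l:ell}
If $A\in GL(V_i)$ has spectral radius $1$ and $A\T_i=\T_i$, then $A$ is elliptic.
\end{lem}

\begin{proof}
Write $V_i=U\oplus W$, where the invariant subspaces $U$ and $W$ correspond to the eigenvalues of modulus $1$ and of modulus less than $1$. Let $q$ be the projection onto $U$ along $W$. Write $A|_U=RB$ with $R$ elliptic, $B$ unipotent and $RB=BR$. Choose an inner product for which $U\perp W$ and $R$ is an isometry.

\emph{Step 1: $B=I$.} Suppose not. Let $Y\subset U$ be a finite set that contains $0$, is fixed pointwise by $B$, and lies in some $T\in\T_i$. Choose $x_n\in T$ with $x_n\to0$ and $Bqx_n\ne qx_n$. Then $P_n(t)=B^tqx_n$ is a non-constant polynomial in $t$ of degree less than $d$. Let $t_n$ be the least positive integer with $\dist(P_n(t_n),Y)\ge1$. Then $t_n\to\infty$.

The polynomials $\tau\mapsto P_n(t_n\tau)$ are uniformly bounded on $[0,1)\cap t_n^{-1}\mathbb Z$. By Lagrange interpolation their coefficients are bounded, so $P_n(t_n\pm1)-P_n(t_n)\to0$. After passing to a subsequence, $P_n(t_n)\to w$, where $\dist(w,Y)=1$ and $Bw=w$. We may also assume that $R^{t_n}\to R'$ and $A^{t_n}T\to T'\in\T_i$. Since $A^{t_n}x_n\to R'w$, the set $T'$ contains $R'(Y\cup\{w\})$. This isometric copy of $Y\cup\{w\}$ has the properties required of $Y$.

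Starting from $Y=\{0\}$ and repeating, we find arbitrarily large finite sets in members of $\T_i$ that are $1$-separated and connected by $1$-chains. Their diameters are unbounded, a contradiction.

\emph{Step 2: $W=0$.} Suppose not, and let $c$ be given by Lemma~\ref{l:nonprod}. Replacing $A$ by a power, assume that $\|A|_W\|\le\epsilon$ with $\sum_{l\ge1}\epsilon^l<c/2$. Fix $T\in\T_i$ and a large integer $K$, and put $y_{K+1}=0$. For $n=K,\dots,1$ in turn, apply Lemma~\ref{l:nonprod} to $A^n(T-y_{n+1})$. We get $x_n,y_n\in T$ with
\begin{gather*}
|A^n(x_n-y_{n+1})|<1,\qquad |A^n(y_n-y_{n+1})|<1,\\
\dist\big(A^n(qx_n+(I-q)y_n),A^nT\big)>c.
\end{gather*}
For $n'<n$ we have $x_{n'}-y_n=(x_{n'}-y_{n'+1})+\sum_{n'<l<n}(y_l-y_{l+1})$, so
\[ |A^n(I-q)(x_{n'}-y_n)|\le\sum_{l=n'}^{n-1}\epsilon^{n-l}<c/2. \]
Since $x_{n'}\in T$ and $A$ is an isometry on $U$, it follows that $|qx_{n'}-qx_n|>c/2$. Moreover $|qx_n-qx_{n-1}|<3$. Thus $qT$ contains a $3$-chain of $K$ points that are $c/2$-separated. But some sequence of powers of $A$ tends to $q$, so $qT$ is contained in a member of $\T_i$. For large $K$ this is a contradiction.
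\end{proof}

We need the following standard fact, and include a proof.

\begin{lem}\label{l:cpt}
A closed subgroup $\Gamma$ of $GL(V_i)$ consisting of elliptic maps preserves an inner product.
\end{lem}

\begin{proof}
The elements of the Lie algebra of $\Gamma$ are diagonalizable with imaginary eigenvalues. So $-\operatorname{tr}(XY)$ is an invariant inner product on it, and the algebra is the sum of its center and a compact semisimple algebra. Each summand generates a bounded group. Hence the identity component $\Gamma^\circ$ is compact.

Every element of $\Gamma$ lies in a compact subgroup, so it has a power in $\Gamma^\circ$. Thus $\Gamma$ acts on the space of $\Gamma^\circ$-invariant quadratic forms through a torsion group. By Schur's theorem, a finitely generated linear torsion group is finite. So every finitely generated subgroup of $\Gamma$ fixes a positive definite form in this space. Choose such a subgroup whose space of fixed forms has least dimension. All its fixed forms are fixed by $\Gamma$.
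\end{proof}

\begin{prop}\label{p:conf}
There are inner products on $V_1,\dots,V_k$ such that, for every $A\in G$ and every $i$, the map $A:V_i\to AV_i$ is a similitude. It is an isometry if $A\in H$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:ell} and~\ref{l:cpt}, the closed group $\{A\in GL(V_i):A\T_i=\T_i,\ |\det A|=1\}$ preserves an inner product. For this inner product the stabilizer of $V_i$ in $G$ acts on $V_i$ by similitudes. Make this choice for one $V_i$ in each $G$-orbit, and transport it to the other spaces in the orbit by elements of $G$. This proves the first assertion. Now rescale each inner product so that it gives the original Euclidean volume on $V_i$. Then the elements of $H$ act by volume-preserving similitudes.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{S4}

We identify $V$ with $V_1\times\dots\times V_k$ and use the inner products of Proposition~\ref{p:conf} on the factors. A \emph{box} is a non-empty clopen subset of $E$ of the form $Q=Q_1\times\dots\times Q_k$. The set $Q_i$ is then called an \emph{$i$-side}. A non-empty clopen subset of an $i$-side is an $i$-side, and each $\psi_u$ maps boxes to boxes.

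Since the $p_i$ act on $E$, for each $x\in E$ the set $E-x$ coincides near $0$ with the product of the totally disconnected compact sets $(E-x)\cap V_i$. So the boxes form a base of the topology of $E$. A non-empty intersection of two boxes is a box, and a difference of two boxes is a finite disjoint union of boxes. We may therefore fix a finite partition $E=\bigsqcup_aQ^a$ into boxes.

\begin{prop}\label{p:pole}
There are real numbers $s_1,\dots,s_k$ with the following properties.
\begin{itemize}
\item[(i)] For every $i$-side $X$, the function $\eta_X$ extends meromorphically to $\C$ and has exactly one real pole, namely $s_i$.
\item[(ii)] Every $i$-side $X$ carries a finite Borel measure $\nu_X$ with $\nu_X(B(x,\delta))\gtrsim\delta^{s_i}$ for $x\in X$ and $\delta\le1$. For every box $Q$, the measure $\mu|_Q$ is a positive multiple of $\nu_{Q_1}\times\dots\times\nu_{Q_k}$.
\end{itemize}
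\end{prop}

\begin{proof}
Let $X=Q_i$ for a box $Q$, and let $\delta$ be small. Partition $Q$ into cylinders $E_u$ with $r_u\asymp\delta$, and partition these into the boxes $\psi_u(Q^a)$. Intersecting with a translate of $V_i$ that meets $Q$, we get
\begin{equation}\label{e:slice}
X=\bigsqcup p_i\psi_u(Q^a),
\end{equation}
where the union is over some of the pairs $(u,a)$. Each term is a similar copy, with ratio $r_u<1$, of a side of $Q^a$.

Let $\eta(z)$ be the vector formed by all the functions $\eta_{Q^a_i}(z)$. By \eqref{e:add} and \eqref{e:slice}, $(I-F(z))\eta(z)$ is entire, where the entries of the matrix $F(z)$ are finite sums of terms $r_u^z$. As $F(z)\to0$ for $\re z\to\infty$, the vector $\eta$ is meromorphic on $\C$. So is every $\eta_X$, by \eqref{e:slice}.

For real $t$ let $m_i(t)\ge0$ be the largest order of a pole of $\eta_X$ at $t$, over all $i$-sides $X$. It is finite by \eqref{e:slice}. Since the $\psi_j$ map boxes to boxes, it depends only on the $H$-orbit of $V_i$. By Landau's theorem, the abscissa of $N(X,\cdot)$ is a real pole of $\eta_X$.

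Choose any real numbers $t_1,\dots,t_k$, constant on $H$-orbits, with $m_i(t_i)\ge1$ for all $i$. We claim that $t:=\sum_it_i$ equals $s$. For $i$-sides $X$ and boxes $Q$ define
\[ \chi_i(X)=\lim_{z\to t_i}(z-t_i)^{m_i(t_i)}\eta_X(z),\qquad \chi(Q)=\prod_{i=1}^k\chi_i(Q_i). \]
By \eqref{e:add}, $\chi_i$ is additive on the clopen subsets of a side. Every partition of a box into boxes can be refined to a product partition. So $\chi$ is additive on boxes, and it extends additively to all clopen subsets $Y$ of $E$. By \eqref{e:add} again,
\begin{equation}\label{e:chi}
\chi(\psi_u(Y))=r_u^t\,\chi(Y).
\end{equation}

Next, $\chi$ is not identically zero. Given a box $Q$, take a word $u$ with $E_u\subset Q$. After replacing $u$ by a power, $O_u$ preserves every $V_i$. For each $i$ choose a box $Q'$ with $\chi_i(Q_i')\ne0$. Then
\begin{equation}\label{e:nonzero}
X_i=p_i\psi_u(Q')\ \text{ is a clopen subset of }Q_i\ \text{ with }\chi_i(X_i)\neq0.
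\end{equation}
So $\chi(X_1\times\dots\times X_k)\ne0$. This box is a disjoint union of cylinders, so \eqref{e:chi} shows that $\chi(E)\ne0$. Since $\chi(E)=\sum_jr_j^t\chi(E)$, we get $t=s$, as claimed.

The choice on one orbit can be changed while the others stay fixed. Hence for each $i$ there is only one real number $s_i$ with $m_i(s_i)\ge1$. This proves (i).

In particular, $s_i$ is the abscissa of $N(X,\cdot)$ for every $i$-side $X$. So $\chi_i(X)\ge0$, and then $\chi_i(X)>0$ by \eqref{e:nonzero}. Thus $\chi_i$ extends from the clopen subsets of $X$ to a Borel measure $\nu_X$. The terms of \eqref{e:slice} have diameter $\lesssim\delta$ and measure $\asymp\delta^{s_i}$, which gives the lower bound in (ii). By \eqref{e:chi}, $\chi$ and $\mu$ are proportional on cylinders, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that a strongly separated IFS $\Psi$ of similitudes generates $E$. Take $n$ so large that, for $\phi\in\Phi$ and $|u|=n$, the map $\phi\psi_u$ is affine on $E$ (Lemma~\ref{l:zoom}) and sends $E$ into a single $Q^a$. List the sets $\phi\psi_u(Q^a)$, over all such $\phi,u$ and all $a$, as $R_1,R_2,\dots$. They cover $E$. By Proposition~\ref{p:conf}, each is a product of similar copies of sides. By Lemma~\ref{l:pict}, each has non-empty interior in $E$. The same lemma gives $\mu(Z_\Phi)=0$, so
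\begin{equation}\label{e:null}
\mu(R_l\cap R_{l'})=0\quad\text{for }l\ne l'.
\end{equation}

If all the $R_l$ were open in $E$, then $Z_\Phi$ would be open, hence empty. So we may assume that $R_1$ is not open. Let $Q$ be the box $Q^a$ containing it. For some $i$, the set $p_iR_1$ is not open in $X=Q_i$. Separate the $i$-th factor by writing $Q=X\times X'$ and $R_l=A_l\times A_l'$ for the sets $R_l\subset Q$. (If $k=1$, then $X'$ is a point.)

The boundaries of the closed sets $A_l'$ in $X'$ are nowhere dense, and $A_1'$ has interior. Choose $y\in A_1'$ outside all these boundaries, and let $\Lambda=\{l:y\in A_l'\}$. Then
\begin{equation}\label{e:union}
X=\bigcup_{l\in\Lambda}A_l.
\end{equation}
This union is not disjoint, since $A_1$ is not open in $X$. For distinct $l,l'\in\Lambda$, the set $A_l'\cap A_{l'}'$ is a neighborhood of $y$ in $X'$. So \eqref{e:null} and Proposition~\ref{p:pole}(ii) give $\nu_X(A_l\cap A_{l'})=0$.

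Each $A_l$ is similar to an $i'$-side for some $i'$. It contains a non-empty clopen subset of $X$, which is both an $i$-side and similar to an $i'$-side. Hence $s_{i'}=s_i$. Let $D$ be the defect of \eqref{e:union}. By Proposition~\ref{p:pole}(i), the function
\[ \widehat D(z)=\int_0^1D(\delta)\delta^{z-1}d\delta=\sum_{l\in\Lambda}\eta_{A_l}(z)-\eta_X(z) \]
is meromorphic on $\C$ and has no real pole except possibly $s_i$. As $D\ge1$, Landau's theorem shows that it does have a pole at $s_i$.

Let $\Omega_\delta$ be the set of points of $X$ within $2\delta$ of at least two of the sets $A_l$, $l\in\Lambda$. As $\delta\downarrow0$, these sets decrease to a $\nu_X$-null set. For each $l$, the balls in $X$ of radius $\delta/2$ about the points of $S_l(\delta)$ are disjoint and lie in $\Omega_\delta$. By Lemma~\ref{l:defect},
\[ D(\delta)\lesssim\delta^{-s_i}\nu_X(\Omega_\delta)=o(\delta^{-s_i}). \]
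Hence $(z-s_i)\widehat D(z)\to0$ as $z\downarrow s_i$. So $s_i$ is not a pole, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{t:line}}\label{S5}

We are now in case (B), with $\alpha>s$. A \emph{gap} of a compact set $X\subset[0,1]$ is a bounded component of $\R\setminus X$. The number of gaps longer than $\delta$ is $N(X,\delta)-1$, so
\begin{equation}\label{e:zeta}
z\,\eta_X(z)=1+\sum_{J\text{ gap of }X}|J|^z.
\end{equation}
The sum is the geometric zeta function of $X$ \cite{LvF}. As is usual in such counting problems (compare \cite{Lalley}), we continue it by means of the transfer operators
\[ L_zh=\sum_{j=1}^M|\psi_j'|^z\,h\circ\psi_j\qquad\text{on } C^\alpha(E). \]

\begin{lem}\label{l:cont}
The number $1$ is not an eigenvalue of $L_0$. For every self-embedding $g$, the function $\eta_{g(E)}$ extends meromorphically to $\Pi=\{\re z>s-\alpha\}$, and if $z\in\Pi$ is a pole, then $1$ is an eigenvalue of $L_z$.
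\end{lem}

\begin{proof}
If $L_0h=h$, then $[h]_\alpha\le\sum_{|u|=n}r_u^\alpha[h]_\alpha\to0$. So $h$ is constant, and $Mh=h$ gives $h=0$.

By bounded distortion, $L_z^n$ differs from the finite rank operator $h\mapsto\sum_{|u|=n}|\psi_u'|^zh(\psi_u(0))$ by an operator of norm at most $C_z\sum_{|u|=n}r_u^{\re z+\alpha}$. For $z\in\Pi$ this tends to $0$, so $I-L_z$ is Fredholm of index $0$. It is invertible for $\re z>s$, where $\|L_z^n\|\to0$. By the analytic Fredholm theorem, $(I-L_z)^{-1}$ is meromorphic on $\Pi$, with poles only where $1$ is an eigenvalue of $L_z$.

For an interval $J$ with endpoints in $E$, let $h(J)$ be the mean of the values of $h$ at the endpoints. For $\re z>s$ define the bounded functional $\Lambda_z(h)=\sum_Jh(J)|J|^z$, the sum being over the gaps of $E$. At both endpoints $x$ of $J$ we have $|g(J)|/|J|=|g'(x)|+O(|J|^\alpha)$. Therefore the functional
\begin{equation}\label{e:err}
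h\longmapsto\sum_Jh(g(J))\,|g(J)|^z-\Lambda_z(|g'|^z\,h\circ g)
\end{equation}
is a series whose $J$-th term has norm $O(|J|^{\re z+\alpha})$, locally uniformly in $z$, and vanishes at $z=0$. So it extends holomorphically to $\Pi$ and vanishes at $0$.

For small $\delta$, the gaps of $E$ of length at most $\delta$ are exactly the gaps of the sets $E_j$ of length at most $\delta$. Since $N(E,\delta)=\sum_jN(E_j,\delta)$, the number of longer gaps of $E$ exceeds the total number of longer gaps of the $E_j$ by $M-1$. Summing \eqref{e:err} over $g=\psi_j$, we find that $R_z=\Lambda_z\circ(I-L_z)$ extends holomorphically to $\Pi$, with $R_0(1)=M-1$. Hence $\Lambda_z=R_z\circ(I-L_z)^{-1}$ is meromorphic on $\Pi$ and regular at $0$. Since $L_01=M$, we get $\Lambda_0(1)=-1$.

Finally take $h=1$ in \eqref{e:err}. By \eqref{e:zeta}, $z\eta_{g(E)}(z)$ differs from $1+\Lambda_z(|g'|^z)$ by a holomorphic function on $\Pi$ vanishing at $0$. Since $1+\Lambda_0(1)=0$, the function $\eta_{g(E)}$ is regular at $0$. Its poles are therefore poles of $(I-L_z)^{-1}$.
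\end{proof}

\begin{lem}\label{l:growth}
Let $\Phi$ be a $C^{1+\alpha}$ IFS generating $E$, with $Z_\Phi\ne\emptyset$. Let $\sigma$ be the abscissa of the defect $D$ of $E=\bigcup_i\phi_i(E)$. If $t>0$ and $\mathcal H^t(Z_\Phi)=0$, then $\sigma<t$.
\end{lem}

\begin{proof}
Let $\mathcal W$ be the set of words $v$ with $E_v\cap Z_\Phi\ne\emptyset$. By Lemma~\ref{l:pict}, there are only finitely many tuples $\big(\psi_v^{-1}(\phi_i(E)\cap E_v)\big)_{i=1}^m$. If $v\notin\mathcal W$, the entries are pairwise disjoint, so their mutual distances are bounded below by a positive constant.

Suppose that $x\in\phi_i(E)$ and $y\in\phi_{i'}(E)$, where $i\ne i'$ and $|x-y|\le\delta$ with $\delta$ small. Take $E_v\ni x$ with $r_v$ comparable to a large fixed multiple of $\delta$. Then $y\in E_v$, and so $v\in\mathcal W$. Such a cylinder contains boundedly many $\delta$-separated points. By Lemma~\ref{l:defect},
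\begin{equation}\label{e:count}
D(\delta)\lesssim\#\{v\in\mathcal W:r_v\asymp\delta\}.
\end{equation}

The compact sets $\psi_v^{-1}(Z_\Phi\cap E_v)$ are $\mathcal H^t$-null and finite in number. For each of them fix a finite cover by cylinders $E_w$ with $\sum r_w^t<1/2$. For some $0<t'<t$, all these covers still satisfy $\sum r_w^{t'}<1/2$. Every $v\in\mathcal W$ can be written as $w_1\cdots w_nv'$, where $|v'|$ is bounded and each $w_l$ belongs to the cover attached to $w_1\cdots w_{l-1}$. Since $r_{ww'}\le r_wr_{w'}$, we get $\sum_{v\in\mathcal W}r_v^{t'}\lesssim\sum_n2^{-n}<\infty$. By \eqref{e:count}, $D(\delta)\lesssim\delta^{-t'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:line}]
Suppose that $Z_\Phi\ne\emptyset$, and let $\sigma\ge0$ be as in Lemma~\ref{l:growth}. By Lemma~\ref{l:cont} and Landau's theorem, $\sigma$ is a pole of $\sum_i\eta_{\phi_i(E)}-\eta_E$. So $1$ is an eigenvalue of $L_\sigma$, and $\sigma>0$. In case (i) this contradicts Lemma~\ref{l:growth}.

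In case (ii), Lemma~\ref{l:pict} gives $\mathcal H^s(Z_\Phi)=0$, so $\sigma<s<1$. Let $h\ne0$ be real with $L_\sigma h=h$. Since $|\psi_j'|^\sigma\le1$ and $[|\psi_j'|^\sigma]_\alpha\le[\log|\psi_j'|]_\alpha$,
\[ [h]_\alpha\le\sum_jr_j^\alpha\,[h]_\alpha+\sum_j[\log|\psi_j'|]_\alpha\,\|h\|_\infty. \]
The hypothesis now gives $[h]_\alpha<\|h\|_\infty$. As $\diam E=1$, the function $h$ has constant sign and is bounded away from $0$. Then $L_\sigma^nh=h$ yields $\sum_{|u|=n}r_u^\sigma\asymp1$, which is impossible for $\sigma<s$.
\end{proof}

\section{The proof of Theorem~\ref{t:ex}}\label{S6}

\subsection{Proof of (i)}
We first describe the maps combinatorially, and then choose gap lengths that make them smooth. The second step uses Sullivan's idea of a scaling function \cite{Sul}.

Code the middle-third Cantor set $C$ by the maps $a(x)=x/3$ and $b(x)=1-x/3$. Let $[u]$ be the cylinder of a word $u$ in the letters $a,b$, and let $J_u$ be the image of $(1/3,2/3)$ under $u$. Define $f:C\to C$ on codings by
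\[ f(a^nb\,\omega)=b^{2n}a\,\omega\quad(n\ge0),\qquad f(a^\infty)=b^\infty. \]
The point $b^\infty$ is $3/4$. The map $f$ is a decreasing homeomorphism of $C$ onto $C\cap[0,3/4]$, and $b\circ f$ maps $C$ onto $C\cap[3/4,1]$. On gaps, $f$ acts by $J_{a^n}\mapsto J_{b^{2n}}$ and $J_{a^nbv}\mapsto J_{b^{2n}av}$.

Consider the auxiliary contractions of $[0,1]$ given by
\[ \tau_a(t)=\frac{t+2t^2-t^3}{4},\qquad \tau_b(t)=\frac{1+t}{2}. \]
Their images are $[0,\frac12]$ and $[\frac12,1]$. We have $\frac14\le\tau_a'\le\frac7{12}$, $\tau_a'(0)=\frac14$ and $\tau_a'(1)=\frac12$. For $u=u_1\cdots u_n$ put
\[ \tau_u=\tau_{u_n}\circ\cdots\circ\tau_{u_1},\qquad \ell(u)=\tau_u'(0)^{1/s}. \]
The functions $\log\tau_u'$ are uniformly Lipschitz. Hence $\ell(uv)\asymp\ell(u)\ell(v)$ and $\sum_{|u|=n}\ell(u)^s\asymp1$. As $s<1$, also $\sum_u\ell(u)<\infty$.

Let $E$ be the Lebesgue null Cantor set with convex hull $[0,1]$ whose gaps are ordered like the $J_u$ and have lengths proportional to $\ell(u)$. Transfer the maps $a,b,f$ and the notation $[u],J_u$ from $C$ to $E$. Then $\diam[u]\asymp\ell(u)$.

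For $g\in\{a,b,f\}$ let $\rho(u)=\log(|g(J_u)|/|J_u|)$. We claim that
\begin{equation}\label{e:holder}
|\rho(uv)-\rho(u)|\lesssim\ell(u)^s\quad\text{for all words }u,v.
\end{equation}
Suppose that $g(J_{wv})=J_{w'v}$ for all $v$, and put $t=\tau_w(0)$ and $t'=\tau_{w'}(0)$. By the chain rule,
\begin{equation}\label{e:chain}
s\,|\rho(wvv')-\rho(wv)|=\big|\log\tau_{v'}'(\tau_v(t'))-\log\tau_{v'}'(\tau_v(t))\big|\lesssim|t-t'|\,\ell(v)^s.
\end{equation}
With $w$ empty, this proves \eqref{e:holder} for $a$ and $b$. For $f$ take $w=a^nb$ and $w'=b^{2n}a$. Then $t=\frac12$ and $t'=\tau_a(1-4^{-n})=\frac12+O(4^{-n})$, while
\[ \ell(w)^s=\tfrac12\,4^{-n},\qquad \ell(w')^s=4^{-n}\tau_a'(1-4^{-n})=4^{-n}\big(\tfrac12+O(4^{-n})\big). \]
So \eqref{e:chain} gives \eqref{e:holder} whenever $u$ contains the letter $b$. It also gives $\rho(a^nbv)=O(4^{-n})$ for all $v$. Since $\ell(a^n)^s=\ell(b^{2n})^s=4^{-n}$, we have $\rho(a^n)=0$. Thus \eqref{e:holder} holds for $u=a^n$ too.

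By \eqref{e:holder}, taking limits of $e^{\rho(u)}$ along codings defines a positive function $\theta$ on $E$. It is $s$-H\"older, because two points with longest common prefix $u$ are separated by $J_u$. Extend $\theta$ linearly across each $J_u$, and add a tent function of height $O(\ell(u)^s)$ so that the mean over $J_u$ becomes $e^{\rho(u)}$. On the finitely many gaps where this might destroy positivity, use instead any positive Lipschitz function with the same mean and boundary values. The result is positive and $s$-H\"older on $[0,1]$. Since $E$ is null, a primitive of $\pm\theta$ extends $g$. So $a,b,f$ extend to $C^{1+s}$ embeddings of $[0,1]$ into itself.

Let $\psi_u$ be the composition of the extended maps along $u$. On $E$ we have $|\psi_u'|\asymp\ell(u)$. The same holds on $[0,1]$ by bounded distortion, since cylinders shrink exponentially. For large $n$ the families
\[ \Psi=\{\psi_u:|u|=n\},\qquad \Phi=\{f\circ\psi_u,\ b\circ f\circ\psi_u:|u|=n\} \]
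are therefore $C^{1+s}$ IFSs generating $E$, and $\hdim E=s$. The first satisfies the SSC. The second satisfies the OSC with $(0,1)$, and $Z_\Phi=\{b^\infty\}$. \qed

\subsection{Proof of (ii)}
Let $\phi_b(x)=(x+b)/10$ for $b\in\{0,1,4,7,13,16\}$, and let $E\subset[0,16/9]$ be the attractor. The digits are distinct modulo $10$. So $\phi_u^{-1}\phi_v$ is a non-zero integer translation for distinct words of equal length, and the OSC holds by \cite{BG,Schief}. The fixed points $4/9$ and $13/9$ of $\phi_4$ and $\phi_{13}$ lie in $E$, and $\phi_0(13/9)=\phi_1(4/9)$. So the SSC fails.

Put $P=E\cup(E+1)\subset[0,25/9]$. Then
\begin{equation}\label{e:subst}
\begin{split}
10E={}&P\cup(E+4)\cup(E+7)\cup(E+13)\cup(E+16),\\
10P={}&P\cup(E+4)\cup(E+7)\cup(P+10)\cup(P+13)\cup(P+16)\\
&\cup(E+23)\cup(E+26).
\end{split}
\end{equation}
In each union the convex hulls are disjoint and are listed from left to right.

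Write $X\sim Y$ if an increasing $C^\infty$ diffeomorphism of $\R$ maps $X$ onto $Y$. Let $XY$ denote a union of translates of $X$ and $Y$, the first lying strictly to the left of the second. This is a well-defined associative operation on equivalence classes of compact sets, because diffeomorphisms can be patched across a gap. Powers below refer to this operation. By \eqref{e:subst},
\[ E\sim PE^4,\qquad P\sim PE^2P^3E^2. \]
The first relation gives $PE^n\sim E^{n-3}$ for $n\ge4$. Hence
\[ E^6\sim PE^9\sim PE^2P^3E^{11}\sim PE^4\sim E. \]
So $E^2\sim E^{12}$, and
\[ P\sim PE^2P^3E^{12}\sim PE^5\sim E^2. \]
That is, $P=h_1(E)\sqcup h_2(E)$ for two $C^\infty$ diffeomorphisms $h_1,h_2$ of $\R$.

By iterating \eqref{e:subst}, we write $10^nE$ as a disjoint union of translates $E+c$ and $P+c'$. For large $n$, the corresponding maps $10^{-n}(x+c)$ and $10^{-n}(h_i(x)+c')$, $i=1,2$, are contractions of the convex hull of $E$. Their images of $E$ partition $E$. \qed

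\section{Final remarks}\label{S7}

The $C^1$ hypothesis in Theorem~\ref{t:main} cannot be weakened to bi-Lipschitz. Let $E$ be generated by $\psi_j(x)=(x+2j)/5$, $j=0,1,2$. For $n\ge0$ and
\[ (w,w')\in\{(01,12),\ (02,20),\ (1,21),\ (2,22)\}, \]
let $f$ map $\psi_0^{2n}(E_w)$ onto $\psi_1^{2n}(E_{w'})$ by an increasing affine map. Put $f(0)=1/2$, and extend $f$ linearly across the gaps. Since $f\psi_0^2=\psi_1^2f$, the increasing map $f$ has finitely many slopes, so it is bi-Lipschitz. Moreover $f(E)=E\cap[\frac12,1]$ and $1-f(E)=E\cap[0,\frac12]$. For large $n$, the maps $f\psi_u$ and $1-f\psi_u$ with $|u|=n$ form an IFS that generates $E$ and satisfies the strong OSC but not the SSC.

Two cases of Question~\ref{q} are not settled here: the case where both systems consist of arbitrary invertible affine maps, and the case where both are analytic and conformal. For the second case on the line, the proof of Theorem~\ref{t:line} shows that a counterexample must have overlaps of positive dimension, and that $1$ must be an eigenvalue of $L_t$ for some $0<t<\hdim E$.

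\end{document}
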